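# Non-perturbative Removal of IR/UV Mixing by a Background Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar field theory on Moyal space mixes infrared and ultraviolet scales. Kersting and Yan argued at one loop that a background metric could cure this, but their condition on the metric depends on the momenta in the graph. We prove that a fixed metric suffices, to all orders and at every positive coupling, if the volume density is shared equally among the four fields in the vertex. The essential requirement is that $(\det g_{\mu\nu})^{-1/4}$ be integrable. The exact effective action then lies between the classical action and the classical action with a finite mass shift. The cutoff can be removed without counterterms, and the limit is not Gaussian. The result covers Euclidean anti-de Sitter space, and the condition is sharp among conformally flat metrics of power growth.

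## 1. Introduction

Field theory on noncommutative space is usually built by multiplying fields with the Moyal product

$$f\star h=f\,e^{\frac i2\overleftarrow\partial_\mu\theta^{\mu\nu}\overrightarrow\partial_\nu}\,h ,\tag{1}$$

where $\theta^{\mu\nu}$ is constant and antisymmetric. Its main obstacle is IR/UV mixing [1]: ultraviolet divergences of non-planar graphs return as singularities at small external momentum.

Several remedies are known. A harmonic potential [2] or a nonlocal $1/p^2$ term [3] makes four-dimensional $\phi^4$ theory renormalizable as a formal power series, and the harmonic term has been interpreted as curvature [4]. Mixing is also avoided when the star product drops out of the vertex [5], or when the quantization is braided [6]. At one loop it has been traced to the divergence of the integrated propagator [7]. It persists on curved spaces deformed along their isometries [8]. Beyond perturbation theory, the self-dual harmonic model has been solved in the planar sector [9] and constructed in two dimensions [10, 11]. Its full construction in four dimensions is described as open in [11].

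Kersting and Yan [12] proposed gravity itself as the remedy. They treat the one-loop two-point function and conjecture that higher correlation functions behave similarly. Their condition equates $\partial_\mu\sqrt{-g}$ with a function of the loop and external momenta, so it does not specify a metric on spacetime.

Here we establish a momentum-independent version of their proposal for the whole theory. We work on Euclidean $\mathbb R^4$ with invertible $\theta$, and write $g=\det g_{\mu\nu}$. Suppose that the free field has a mass gap $\mu$, that $g\to\infty$ at infinity, and that

$$\tau\equiv\frac{1}{\pi^4\mu^2\det\theta}\int d^4x\;g^{-1/4}<\infty .\tag{2}$$

For the action of Section 2, which orders the metric factors differently from [12], we prove the following.

1. For every coupling $\lambda\ge0$ and every cutoff, the exact self-energy is an operator between $0$ and $\lambda\tau/2$ (Section 3).
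2. Every connected Feynman graph with external legs converges without subtraction (Section 4).
3. For every $\lambda>0$ the cutoff can be removed, and the limit is a non-Gaussian probability measure independent of the cutoff scheme. This limit commutes with all finite limits of the external momenta. At small $\lambda$ the theory is the Borel sum of its graphs (Section 5).

Section 6 gives backgrounds that satisfy (2) and shows what fails for slower growth. We know of no earlier non-perturbative construction of an interacting scalar field on four-dimensional Moyal space with a local second-order kinetic term, finite $\theta$, and all non-planar contributions retained.

## 2. Gravity in the Tadpole

By a linear change of coordinates we arrange that the only independent nonzero components are $\theta^{12}=\theta^{34}=\theta$. We choose the unit of length so that $2\pi\theta=1$. The Weyl correspondence [13] then reads

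$$f\longmapsto 4\int d^4x\,f(x)\,\Pi_x ,\tag{3}$$

where $\Pi_x$ is the unitary operator on $\mathcal F=L^2(\mathbb R^2)$ that reflects phase space about $x$. It maps $L^2(\mathbb R^4)$ unitarily onto the Hilbert–Schmidt operators on $\mathcal F$. Real functions become Hermitian operators, $\star$ becomes the operator product, and $\int f\star h=\int fh=\mathrm{Tr}\,fh$. We use one symbol for a function and its operator, and $\|\cdot\|$ for their common norm.

In curved space one must decide where the volume density goes. In [12] it multiplies the star products from outside. We keep the ordinary free action and give each field in the vertex an equal share:

$$S=\frac12\int d^4x\sqrt g\,\big(g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi+(m^2+\xi R)\phi^2\big)+\frac{\lambda}{4!}\int d^4x\;\chi\star\chi\star\chi\star\chi,\qquad \chi=g^{1/8}\phi .\tag{4}$$

This reduces to the usual curved-space theory at $\theta=0$ and to the usual Moyal theory for $g_{\mu\nu}=\delta_{\mu\nu}$.

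Throughout Sections 2–5 the metric is smooth and Riemannian, and we assume:

* **(a)** $\xi R$ is bounded below, and the quadratic part of (4) is at least $\frac12\mu^2\int\sqrt g\,\phi^2$ on test functions, for some $\mu>0$.
* **(b)** $g(x)\to\infty$ as $|x|\to\infty$, and (2) holds.

In terms of $\chi$,

$$S[\chi]=\tfrac12\langle\chi,A\chi\rangle+\tfrac{\lambda}{24}\mathrm{Tr}\,\chi^4,\qquad A\ge V\equiv\mu^2g^{1/4},\qquad \tau=16\int d^4x\,V^{-1}.\tag{5}$$

Here $A$ is the Friedrichs operator of the quadratic form on $L^2(d^4x)$, and we call its real form domain $\mathcal D$. Put $C=A^{-1}$, $Q=A^{-1/2}$ and $c=\|C\|$. From (5) we have $C\le V^{-1}$. A bounded set in $\mathcal D$ is bounded in $H^1_{\rm loc}$ and has uniformly small tails, because $V\to\infty$. By Rellich's theorem, $Q$ is therefore compact.

A quantum of momentum $k$ behaves as a dipole of length $|\theta k|$ [14]. If one end is held at a vertex, its centre probes the metric far away. This suggests that a loop integral is really an integral over space, and we now make that precise.

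Let $u_i$ be a real orthonormal basis of $L^2$ and put $e_i=Qu_i$. Take $y\in\mathcal F$ and an orthonormal basis $v_a$ of $\mathcal F$, and define $w_a(x)=4\langle v_a,\Pi_xy\rangle$. By (3), $\langle v_a,e_iy\rangle=\int e_iw_a$. Since $\Pi_x$ is unitary, $\sum_a|w_a(x)|^2=16\|y\|^2$ at every $x$. Hence

$$\sum_i\|e_iy\|^2=\sum_a\langle w_a,Cw_a\rangle\le\int d^4x\,V^{-1}\sum_a|w_a|^2=\tau\|y\|^2 .\tag{6}$$

Thus the planar tadpole $\sum_ie_i^2$ is an operator bounded by $\tau$. For every Hilbert–Schmidt operator $Y$ it follows that

$$\sum_i\|e_iY\|^2\le\tau\|Y\|^2,\qquad \sum_i\|Ye_i\|^2\le\tau\|Y\|^2 .\tag{7}$$

The definition of $c$ gives in addition

$$\sum_i|\mathrm{Tr}\,e_iY|^2\le c\|Y\|^2,\qquad \Big\|\sum_i\alpha_ie_i\Big\|^2\le c\sum_i|\alpha_i|^2 .\tag{8}$$

To regularize, we restrict $\chi$ to finite-dimensional subspaces $H_N\subset\mathcal D$. Any sequence is allowed, provided that it approximates every element of $\mathcal D$ in the form norm. Equivalently, the orthogonal projectors $P_N$ onto $A^{1/2}H_N$ tend strongly to $1$. We write $\langle\cdot\rangle_N$ for the normalized average with weight $e^{-S}$ on $H_N$.

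A source is a real function $J$ with $\|J\|_V^2\equiv\int J^2/V<\infty$. This includes all square-integrable functions and, by (2), all bounded ones. The pairing $(J,\chi)=\int J\chi$ satisfies $(J,Qu)=\langle j,u\rangle$ for a unique $j\in L^2$, and $(J,CJ)\equiv\|j\|^2\le\|J\|_V^2$. We define

$$Z_N(J)=e^{W_N(J)}=\big\langle e^{(J,\chi)}\big\rangle_N,\qquad \Gamma_N[\psi]=\sup_J\big[(J,\psi)-W_N(J)\big]\quad(\psi\in H_N).\tag{9}$$

## 3. Bounding IR/UV

In flat space the one-loop self-energy is

$$\frac\lambda6\int\frac{d^4k}{(2\pi)^4}\,\frac{2+\cos(k_\mu\theta^{\mu\nu}p_\nu)}{k^2+m^2}.\tag{10}$$

Its non-planar part grows like $|\theta p|^{-2}$ once the cutoff is removed [1]. We now show that under (a) and (b) no such singularity arises, even in the exact theory.

Consider

$$D(\chi,\psi)\equiv\tfrac12\big(S[\chi+\psi]+S[\chi-\psi]\big)-S[\chi]-S[\psi]=\tfrac{\lambda}{12}\big(2\,\mathrm{Tr}\,\chi^2\psi^2+\mathrm{Tr}\,\chi\psi\chi\psi\big).\tag{11}$$

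The two traces are the planar and non-planar orderings. The Cauchy–Schwarz inequality gives $|\mathrm{Tr}\,\chi\psi\chi\psi|\le\|\chi\psi\|^2=\mathrm{Tr}\,\chi^2\psi^2$, so

$$0\le D(\chi,\psi)\le\tfrac\lambda4\|\chi\psi\|^2 .\tag{12}$$

In particular $S$ is convex.

The Prékopa–Leindler inequality [15] states that if nonnegative functions on a Euclidean space obey $\sqrt{F_+(\chi+\psi)F_-(\chi-\psi)}\le H(\chi)$ for all $\chi,\psi$, then $\sqrt{\int F_+\int F_-}\le\int H$. Its use with uniformly convex potentials follows [16]. Put

$$F_\pm(\chi)=e^{-S[\chi]\pm(J,\chi)},\qquad S_N^*(J)=\sup_{\psi\in H_N}\big[(J,\psi)-S[\psi]\big].$$

Since $D\ge0$, the hypothesis holds with $H=e^{-S+S_N^*(J)}$. Since $S$ is even, $\int F_+=\int F_-$. Therefore

$$W_N(J)\le S_N^*(J)\le\tfrac12(J,CJ).\tag{13}$$

At second order in $J$, this says that the interacting covariance is at most $C$. Now $\|\chi\psi\|^2$ is a sum of squares of real linear functionals of $\chi$, so (7) gives

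$$\big\langle\|\chi\psi\|^2\big\rangle_N\le\sum_i\|e_i\psi\|^2\le\tau\|\psi\|^2 .\tag{14}$$

For the opposite bound, shift $\chi$ by $\psi\in H_N$ in the numerator of $Z_N$ and apply Jensen's inequality. Using evenness, (12) and (14), we get

$$W_N(J)\ge(J,\psi)-\big\langle S[\chi+\psi]-S[\chi]\big\rangle_N=(J,\psi)-S[\psi]-\langle D(\chi,\psi)\rangle_N\ge(J,\psi)-S[\psi]-\tfrac{\lambda\tau}{4}\|\psi\|^2 .\tag{15}$$

Legendre transformation of (13) and (15), together with the convexity of $S$, yields our central estimate. **For every $\lambda\ge0$, every cutoff and every $\psi\in H_N$,**

$$\boxed{\;S[\psi]\;\le\;\Gamma_N[\psi]\;\le\;S[\psi]+\frac{\lambda\tau}{4}\int d^4x\,\psi^2\;}\tag{16}$$

Write the quadratic part of $\Gamma_N$ as $\frac12\langle\psi,(A+\Sigma_N)\psi\rangle$. The exact self-energy then obeys

$$0\le\Sigma_N\le\tfrac12\lambda\tau .\tag{17}$$

The bound depends neither on the cutoff nor on the momentum content of $\psi$. It excludes both an ultraviolet divergence and an infrared pole.

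## 4. Higher Loops

We next estimate individual graphs. In the variable $u=A^{1/2}\chi$, each line carries $P_N$, each external leg ends on a vector $j$, and each vertex carries the tensor

$$t_{ijkl}=\mathrm{Tr}\,e_ie_je_ke_l .$$

For later use we allow each line $\ell$, external lines included, to carry an arbitrary finite-rank complex matrix $K_\ell$. Put $b=c\max(c,\tau)$.

First regard $t$ as a matrix, with some legs incoming and the others outgoing. Up to transposition and cyclic symmetry, there are three ways to do so with neither set empty.

*One leg against three.* With $Y=\sum_l\alpha_le_l$, (7) and (8) give

$$\sum_{ijk}|\mathrm{Tr}\,e_ie_je_kY|^2\le c\sum_{jk}\|e_je_kY\|^2\le c\tau^2\|Y\|^2\le c^2\tau^2|\alpha|^2 .$$

*Two adjacent legs against two.* The map $Y\mapsto(\mathrm{Tr}\,e_ie_jY)_{ij}$ has norm at most $\sqrt{c\tau}$. The matrix $t$ is this map composed with its transpose, so its norm is at most $c\tau$.

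*Two opposite legs against two.* By (8), the tensors $X=\sum\alpha_{ik}\,e_i\otimes e_k$ and $X'=\sum\beta_{jl}\,e_j\otimes e_l$ have norms at most $c|\alpha|$ and $c|\beta|$. In a basis of $\mathcal F$,

$$\Big|\sum\alpha_{ik}\beta_{jl}\,t_{ijkl}\Big|=\Big|\sum_{pqrs}X_{pq,rs}X'_{qr,sp}\Big|\le c^2|\alpha||\beta| .$$

In every case the norm of the vertex is at most $b$.

Next contract two legs of a vertex with a matrix $K$, and put $Y,Y'$ on the other two. For adjacent legs the result is $\sum K_{ij}\mathrm{Tr}\,(Y'e_i)(e_jY)$. For opposite legs it is $\sum K_{ij}\mathrm{Tr}\,(e_iY)(e_jY')$. By (7), both are bounded by $\tau\|K\|\|Y\|\|Y'\|$. The contracted vertex is therefore a two-leg operator

$$Q\,T(K)\,Q,\qquad \|T(K)\|\le\tau\|K\|,\tag{18}$$

whose norm is at most $b\|K\|$. The same estimate shows that each matrix element of $T(K)$ is the trace of $K$ against a fixed trace-class operator.

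Now take a connected graph with $n\ge1$ vertices and at least two external legs, and argue by induction on $n$. Attach one external leg to a new node "in" and all the others to a new node "out". Join these two nodes by an auxiliary edge, and let $\mathcal B$ be the maximal 2-connected subgraph containing that edge. Every external leg lies on a cycle through the auxiliary edge, so it belongs to $\mathcal B$.

The rest of the graph hangs from single vertices of $\mathcal B$. Each such vertex has at least two legs in $\mathcal B$. Each hanging component is attached by an even number of legs, because its vertices are four-valent. So a vertex carries at most one such component, which is a bare line or a two-leg graph with fewer vertices. By the induction hypothesis and (18), we may replace this vertex by a bounded two-leg operator.

The nodes of a 2-connected graph can be ordered from one end of a given edge to the other, so that every intermediate node has both an earlier and a later neighbour [17]. In this order each vertex of $\mathcal B$ has at least one incoming and one outgoing leg. The amplitude is then a matrix element of a product of the operators estimated above, tensored with identities. This completes the induction and proves

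$$|\mathcal A|\le b^{\,n}\prod_{\text{lines}}\|K_\ell\|\prod_{\text{legs}}\|j\| .\tag{19}$$

The same induction proves convergence when $K_\ell=P_N$ and $N\to\infty$. The hanging two-leg graphs are uniformly bounded and converge weakly, so the operators $T(K)$ converge weakly. Since $Q$ is compact, the operators (18) converge in norm. All remaining factors are bounded and converge strongly.

Thus **every connected graph with external legs, of any genus, has a finite limit without subtraction.** Vacuum graphs cancel from normalized correlation functions, and we need no limit for them.

## 5. Removing the Cutoff

We first treat small $\lambda$ by the loop vertex expansion of Rivasseau [18], with (19) supplying the estimates. We then reduce arbitrary $\lambda$ to that case.

Fix $N$, let $i,k$ label a basis of the range of $P_N$, and suppose $\|j\|\le1$. Put $s=\lambda/12$. Let $\sigma$ be a standard Gaussian vector in the real span of the anticommutators $\{e_i,e_k\}$. Then

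$$e^{-\lambda\mathrm{Tr}\chi^4/24}=\mathbb E\,e^{i\sqrt s\,\mathrm{Tr}\,\sigma\chi^2}.$$

Integrating out $\chi$ shows that $Z_N(J)$ is proportional to $\mathbb E\,e^{U(\sqrt s\,\sigma)}$, where

$$U(y)=-\tfrac12\mathrm{tr}\log(1-iB)+\tfrac12\,j\cdot\mathcal Rj,\qquad \mathcal R=(1-iB)^{-1},\qquad B_{ik}=\mathrm{Tr}\,y\{e_i,e_k\}.\tag{20}$$

We call the two terms a loop and a chain. Since $B(\sigma)$ is real and symmetric, $\|\mathcal R\|\le\sqrt2$ at $y=\sqrt s\,\sigma$ whenever $\mathrm{Re}\,s>0$.

The forest formula [19, 18] states that the coefficient of $z^{n+1}$ in $\log\mathbb E\,e^{zU(\sqrt s\sigma)}$ is $s^n$ times

$$\frac1{(n+1)!}\sum_{\mathcal T}\int_{[0,1]^n}dw\;\mathbb E_w\Big[\prod_{uv\in\mathcal T}\partial_{y_u}\!\cdot\partial_{y_v}\prod_{v=0}^nU(y_v)\Big]_{y_v=\sqrt s\,\sigma_v}.\tag{21}$$

Here $\mathcal T$ runs over trees on $\{0,\dots,n\}$, with one parameter $w$ for each edge. The $\sigma_v$ are standard Gaussians. Their mutual covariance $X_{uv}$ is the least $w$ on the path from $u$ to $v$, and $X_{vv}=1$. Let $f_n(s)$ be the part of (21) containing at least one chain.

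By Gaussian integration by parts, each $s$-derivative inserts $\frac12\sum_{u,v}X_{uv}\,\partial_{y_u}\!\cdot\partial_{y_v}$. Each contracted pair of derivatives produces $\mathrm{Tr}\{e_i,e_k\}\{e_l,e_m\}$, which is a sum of four vertices $t$. Hence $f_n^{(r)}$ is an average of connected graphs with $n+r$ vertices and a resolvent on each line. We count the terms as follows.

* A node of degree $d$ gives terms of total weight at most $d!$. For $n\ge1$, Cayley's formula gives $\sum_{\mathcal T}\prod_vd_v!=(n-1)!\binom{3n}{n-1}\le(n+1)!\,8^n$.
* A tree term has at most $3n+1$ resolvents, and each further derivative adds one. The $r$ insertions therefore contribute at most $2^{-r}(3n+2r)!/(3n)!\le8^{n+r}r!^2$.
* There are $4^{n+r}$ choices of vertices.
* The product of the resolvent norms is at most $(\sqrt2)^{3n+1+2r}\le2\cdot3^{n+r}$.

Combining these factors with (19), we obtain

$$|f_n^{(r)}(s)|\le2\,a^{\,n+r}\,r!^2,\qquad a=768\,b,\qquad \mathrm{Re}\,s>0 .\tag{22}$$

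For $n\ge1$, the terms without a chain obey the same bound with an extra factor $\dim H_N$. To see this, cut one line; the graph stays connected because all its degrees are even.

For $0<s<1/2a$ the series in $z$ therefore converges beyond $|z|=1$. Since $U$ grows at most logarithmically, $\mathbb E\,e^{zU}$ is entire in $z$ and equals the exponential of that series. Dividing by the value at $J=0$ gives

$$W_N(J)=\sum_{n\ge0}s^nf_n(s).$$

The right side is analytic in the half-disc $|s|<1/2a$, $\mathrm{Re}\,s>0$. Applying Taylor's formula to each $f_n$ and using (22), we find there

$$\Big|W_N-\sum_{k<r}W_{N,k}\,s^k\Big|\le2(a|s|)^r\Big(\sum_{k=1}^rk!+2\Big)\le8\,r!\,(a|s|)^r .\tag{23}$$

Each coefficient $W_{N,k}$ is a finite sum of ordinary graphs, so it converges by Section 4.

The Nevanlinna–Sokal theorem [20] states that a function analytic in a disc tangent to the imaginary axis at $0$, with uniform remainders of the form (23), is the Borel sum of its expansion. By Montel's theorem every subsequence of $W_N$ has a limit point. Every limit point obeys (23) with the same coefficients, so they all coincide. Thus $W_N(J)$ converges to the Borel sum of the limiting graphs when

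$$0<\lambda<\frac1{128\,b}.\tag{24}$$

By (13), the entire functions $t\mapsto Z_N(tJ)$ are bounded by $e^{|t|^2\|j\|^2/2}$. Vitali's theorem then removes the restriction $\|j\|\le1$.

Now let $\lambda>0$ be arbitrary. For $M>0$ put

$$F=(M-A)_+,\qquad A'=A+F,\qquad C'=A'^{-1}.$$

Since $Q$ is compact, $F$ has finite rank. The operator $A'$ has the same form domain as $A$, with an equivalent norm, and $A'\ge V$. All the estimates above therefore hold for $A'$, with the same subspaces $H_N$ and the same $\tau$, but with $c'\le1/M$. For large $M$, condition (24) holds in the primed theory, so $Z'_N$ converges for every source.

Let $\eta$ be a standard Gaussian vector in the range of $F$. The identity $e^{\langle\chi,F\chi\rangle/2}=\mathbb E_\eta\,e^{(F^{1/2}\eta,\chi)}$ gives

$$Z_N(J)=\frac{\mathbb E_\eta\,Z'_N(J+F^{1/2}\eta)}{\mathbb E_\eta\,Z'_N(F^{1/2}\eta)} .\tag{25}$$

By (13), the integrand in the numerator is at most $\exp\frac12\big(J+F^{1/2}\eta,\,C'(J+F^{1/2}\eta)\big)$. This is integrable in $\eta$, because $F^{1/2}C'F^{1/2}=(1-A/M)_+$ has norm less than one. The denominator is the case $J=0$ and is at least $1$.

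Dominated convergence now shows that **$Z(J)=\lim_NZ_N(J)$ exists for every $\lambda>0$ and every source.** Two admissible cutoff sequences can be interleaved into one, so the limit does not depend on the sequence.

Vitali's theorem again gives convergence of $Z_N(iJ)$ and of all moments. Since $|1-Z_N(iJ)|\le\frac12\|J\|_V^2$, Minlos's theorem shows that $Z(iJ)$ is the characteristic functional of an even probability measure on tempered distributions.

Any $\psi\in\mathcal D$ is approximated in the form norm by elements of $H_N$. Also $S$ is continuous in that norm, since $\mathrm{Tr}\,\psi^4\le\|\psi\|^4$. Hence (13) and (15) pass to the limit. Because $S$ is convex and lower semicontinuous on $L^2$, (16) holds for the limiting effective action $\Gamma$ on all of $\mathcal D$. Expanding the same two bounds to second order in $J$ shows that the exact propagator $G$ satisfies

$$\big(A+\tfrac12\lambda\tau\big)^{-1}\le G\le A^{-1}.\tag{26}$$

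The limit is interacting. A centred Gaussian measure would have $\Gamma[t\psi]=t^2\Gamma[\psi]$. But (16) makes $\Gamma[\psi]$ finite and forces $\Gamma[t\psi]\ge\lambda t^4\,\mathrm{Tr}\,\psi^4/24$, which is incompatible with this for $\psi\ne0$.

Finally we consider the order of limits. By (2), the real and imaginary parts of plane waves are sources. The map $p\mapsto e^{ipx}$ is bounded and uniformly continuous in $\|\cdot\|_V$, by dominated convergence. By (13), $\langle|(J,\chi)|^n\rangle_N^{1/n}\le k_n\|J\|_V$, with $k_n$ independent of $N$ and $\lambda$.

Hölder's inequality now shows that the correlators $\langle\tilde\chi(p_1)\cdots\tilde\chi(p_n)\rangle_N$ are uniformly bounded and equicontinuous on $\mathbb R^{4n}$. They converge pointwise, and hence uniformly on compact sets. **Removing the cutoff therefore commutes with sending any momentum, or any sum of momenta, to zero, in every correlation function.**

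## 6. Backgrounds

It remains to exhibit metrics obeying (a) and (b). Take any complete, simply connected four-manifold with sectional curvature at most $-1/\ell^2$. Choose a point, and let $\theta^{\mu\nu}$ be constant in Riemann normal coordinates about it. Günther's volume comparison and McKean's spectral bound [21] state that

$$\sqrt g\ge\Big(\frac{\sinh\rho}{\rho}\Big)^3\quad\text{with }\rho=|x|/\ell,\qquad -\nabla^2\ge\frac9{4\ell^2}.$$

For $\xi=0$, both assumptions hold whenever $\mu^2=m^2+9/4\ell^2$ is positive, and

$$\tau\le\frac{2\ell^4}{\pi^2\mu^2\det\theta}\int_0^\infty d\rho\;\rho^3\Big(\frac\rho{\sinh\rho}\Big)^{3/2}<\infty .\tag{27}$$

This class includes Euclidean anti-de Sitter space, a solution of Einstein's equations. The massless field is allowed.

To see how much growth is needed, consider the complete metrics

$$g_{\mu\nu}=h\,\delta_{\mu\nu},\qquad h=(1+x^2/\ell^2)^{\alpha/2},\qquad \alpha\ge0,\tag{28}$$

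with $m>0$ and $\xi=1/6$. Their curvature is bounded, and conformal invariance gives $A=-\partial^2+m^2h$. So (a) holds with $\mu=m$, while (b) holds exactly when $\alpha>4$. At $\alpha=2$ the action (4) is precisely the harmonic model of [2].

Suppose $\alpha\le4$, and let $\psi=|0\rangle\langle0|$ project onto the oscillator ground state in $\mathcal F$. By (11) and Cauchy–Schwarz, the one-loop self-energy in the direction $\psi$ is at least $\lambda/6$ times the free average of $\|\chi\psi\|^2$.

For $n\in\mathbb N^2$, let $\omega_n\propto z_1^{n_1}z_2^{n_2}e^{-x^2/\theta}$ be the normalized function corresponding to $|n\rangle\langle0|$, where $z_1,z_2$ are complex coordinates on the two planes. By Fatou's lemma, the lower limit of that average as $N\to\infty$ is at least

$$\sum_n\langle\omega_n,C\omega_n\rangle\ge\sum_n\frac1{\langle\omega_n,A\omega_n\rangle}\ge\mathrm{const}\sum_{n\in\mathbb N^2}\frac1{(1+|n|)^2}=\infty .\tag{29}$$

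Here we used that $-\partial^2$ and $|x|^4$ have expectations $O(1+|n|)$ and $O((1+|n|)^2)$ in $\omega_n$. Thus **within the family (28), the theory is finite without counterterms if and only if $\alpha>4$.**

For $\alpha<2$ the mixing itself survives. In position space the vertex is

$$\mathrm{Tr}\,f_1f_2f_3f_4=\int d^4X\,d^4u\,d^4v\;f_1(X+\tfrac u2)f_3(X-\tfrac u2)f_2(X+\tfrac v2)f_4(X-\tfrac v2)\,e^{\pm iu\theta^{-1}v},$$

with a convention-dependent sign that does not matter below. Contract $f_1$ with $f_3$. Take $f_2=f_4=\psi_L=e^{-x^2/2L^2}$, whose momenta are of order $1/L$. The non-planar tadpole is then

$$I(L)=(4\pi L^2)^2\int d^4X\,d^4u\;C(X+\tfrac u2,X-\tfrac u2)\,e^{-X^2/L^2-L^2u^2/\theta^2},\tag{30}$$

and its integrand is positive.

Let $L$ be large, $|X|\le L$ and $|u|\le1/L$. On the ball of radius $2/L$ about $X+u/2$ we have $m^2h\le\kappa L^2$, for a constant $\kappa$. By the maximum principle, $C$ dominates the Dirichlet Green function of $-\partial^2+\kappa L^2$ on that ball. By scaling, this Green function is at least $\mathrm{const}/u^2$.

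Hence $I(L)\ge\mathrm{const}\,L^6$, whereas $\langle\psi_L,A\psi_L\rangle=O(L^{4+\alpha})$. It follows that

$$\frac{I(L)}{\langle\psi_L,A\psi_L\rangle}\ge\mathrm{const}\;L^{2-\alpha}\longrightarrow\infty .\tag{31}$$

The non-planar graph overwhelms the free action in the infrared, as it does in flat space. With the coupling (4), a metric that is merely nonconstant does not remove the problem.

## 7. Conclusions

A single background metric can remove IR/UV mixing from four-dimensional noncommutative $\phi^4$ theory. Under (a) and (b) this holds for every correlation function, in every graph, and non-perturbatively at every positive coupling. The theory remains interacting and needs no counterterms. The mechanism is the bound (6), which turns the ultraviolet behaviour of a loop into a property of the volume density at large distances.

The result has definite limits. It is Euclidean, the metric is not dynamical, and it applies to the ordering (4) rather than to that of [12]. Condition (2) compares the Riemannian volume with the volume defined by $\theta$, so it constrains the pair $(g_{\mu\nu},\theta^{\mu\nu})$ and not the curvature alone. The constant $\tau$ diverges as $\theta\to0$ or $\ell\to\infty$, and we make no claim about the commutative or flat limit.

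The metrics (28) with $2\le\alpha\le4$ require renormalization, and we have not constructed the theory there. The endpoint $\alpha=2$ is the harmonic model. It would be interesting to know how far toward it the bounds (16) can be carried once a mass counterterm is included.
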